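\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\RWKL}{\mathsf{RWKL}}
\newcommand{\RCOLOR}{\mathsf{RCOLOR}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\ART}{\mathsf{ART}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\DNR}{\mathsf{DNR}}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
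\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{On the free set theorem and Ramsey-type compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constructions in infinite Ramsey theory routinely appeal to compactness, and the Ramsey-type weak K\"onig's lemma, $\RWKL$, isolates the amount of compactness that many of them use. This principle follows from Ramsey's theorem for pairs, and even from the Erd\H{o}s--Moser theorem. We show that it does not follow, over $\RCA$, from the free set, thin set, or rainbow Ramsey theorems. In fact, we build a model of $\RCA$, $\Sigma^0_2$ bounding, and cohesiveness in which these theorems and the achromatic Ramsey theorem hold for all exponents, but which contains a forest in which every infinite set of vertices has two members at odd distance. Thus even the Ramsey-type coloring principle for bipartite graphs fails there. As far as provability is concerned, this strengthens at once the known results that the free set theorem implies none of arithmetical comprehension, weak K\"onig's lemma, and the Erd\H{o}s--Moser theorem. The model is obtained by adding one generic word to a nonstandard model of true second-order arithmetic, using a partition theorem for words whose letters are arranged in levels.
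\end{abstract}

\maketitle

\section{Introduction}

Compactness is among the most familiar devices for passing from the finite to the infinite. A graph can be colored with $k$ colors as soon as its finite subgraphs can, and a set of sentences has a model as soon as its finite subsets do. Often, though, an argument that invokes compactness uses only a small part of the object that it obtains. In Ramsey theory, for example, one commonly produces a partition of the integers and then retains only an infinite subset of one piece. It is natural to ask whether such a partial use of compactness belongs to the theorem being proved, or only to its proof. In this article we answer this question for the free set theorem and its relatives.

Reverse mathematics gives the question a precise meaning. Theorems are expressed in second-order arithmetic and compared over the base system $\RCA$, which consists of the basic axioms of arithmetic, $\Delta^0_1$ comprehension, and $\Sigma^0_1$ induction. Full compactness is represented by weak K\"onig's lemma, $\WKL$, and closure under the Turing jump by the stronger system $\ACA$. General background can be found in Simpson~\cite{Simpson}, and an account of the combinatorial principles below in Dzhafarov and Mummert~\cite{DM}. The partial form of compactness just described is captured by the following two principles.

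\begin{statement}[$\RWKL$]
For every infinite tree $T \subseteq 2^{<\N}$ there is an infinite set $H$ such that $T$ contains arbitrarily long strings that are constant on the elements of $H$ in their domain.
\end{statement}

\begin{statement}[$\RCOLOR_k$]
Let $G$ be an infinite graph whose finite subgraphs are $k$-colorable. Then there is an infinite set $H$ of vertices such that every finite subgraph of $G$ has a proper $k$-coloring giving color $0$ to all of its vertices in $H$.
\end{statement}

The first of these was introduced by Flood~\cite{Flood}. He showed that it follows both from $\WKL$ and from Ramsey's theorem for pairs, $\RT^2_2$, and that it implies the principle $\DNR$ asserting the existence of diagonally non-recursive functions. So although $\RT^2_2$ does not imply $\WKL$, by a theorem of Liu~\cite{Liu}, it does imply this fragment of it. Bienvenu, Patey, and Shafer~\cite{BPS}, and independently Flood and Towsner~\cite{FT}, proved that $\RWKL$ already follows from the Erd\H{o}s--Moser theorem, $\EM$, and that it is strictly stronger than $\DNR$. The graph coloring principles are from~\cite{BPS}. There it is shown that $\RWKL$ implies $\RCOLOR_2$ and is equivalent to $\RCOLOR_k$ for each $k \geq 3$, and that weak weak K\"onig's lemma, $\WWKL$, does not imply $\RCOLOR_2$.

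Our concern is with another family of consequences of Ramsey's theorem.

\begin{statement}[Free Set Theorem]
$\FS^n_k$ asserts that if $F$ assigns to each $\tuple{x} \in [\N]^n$ a set of at most $k$ numbers, then there is an infinite set $H$ that is \emph{free} for $F$, meaning that $F(\tuple{x}) \cap H \subseteq \tuple{x}$ for all $\tuple{x} \in [H]^n$.
\end{statement}

\begin{statement}[Thin Set Theorem]
$\TS^n$ asserts that for every $f \colon [\N]^n \to \N$ there is an infinite set $H$ with $f([H]^n) \neq \N$.
\end{statement}

\begin{statement}[Rainbow Ramsey Theorem]
$\RRT^n_k$ asserts that if $f \colon [\N]^n \to \N$ takes each value at most $k$ times, then $f$ is injective on $[H]^n$ for some infinite set $H$.
\end{statement}

\begin{statement}[Achromatic Ramsey Theorem]
$\ART$ asserts that for every $n$ there is an $\ell$ such that, for every $k$ and every $f \colon [\N]^n \to k$, there is an infinite set $H$ such that $f$ takes at most $\ell$ values on $[H]^n$.
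\end{statement}

\begin{statement}[$\COH$]
For every sequence of sets $R_0,R_1,\dots$ there is an infinite set that is, for each $i$, almost contained in $R_i$ or almost disjoint from $R_i$.
\end{statement}

We write $\FS$, $\TS$, and $\RRT$ for the sentences obtained by quantifying over all $n,k \geq 1$. The usual free set theorem, $\FS^n$, is the case $k=1$. The free set and thin set theorems were introduced by H.~Friedman and studied by Cholak, Giusto, Hirst, and Jockusch~\cite{CGHJ}. For the remaining three principles see, respectively, \cite{CM}, \cite{Wang}, and~\cite{CJS}.

In one sense the free set and thin set theorems are strong. For each $n \geq 2$ there is a computable instance of $\TS^n$ with no $\Sigma^0_n$ solution~\cite{CGHJ}, and Rice~\cite{Rice} showed that $\TS^2$ implies $\DNR$. On the other hand, a series of results has limited what they can prove. Wang~\cite{Wang} showed that the free set theorem does not imply $\ACA$. Patey showed that it implies neither $\WKL$~\cite{Patey-thesis} nor $\RT^2_2$~\cite{Patey-weakness}, and asked whether $\FS^2$ implies $\EM$~\cite[Question 4.1]{Patey-rainbow}. Liu and Patey~\cite{LP} proved that no $\FS^n$ does. Each of the four principles ruled out by these results implies $\RWKL$, and $\RWKL$ implies $\DNR$. To our knowledge it has remained open on which side of the line $\RWKL$ falls, for any exponent $n \geq 2$.

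There is a reason why this case is different. The constructions just cited use variants of Mathias forcing, and to make a computation diverge they confine the solution to one piece of a partition drawn from a $\Pi^0_1$ class. That step is itself a use of Ramsey-type compactness. (See \cite[Section 3]{Patey-open} for a related discussion.) Our main result shows that it is nevertheless not forced on us by the theorems.

\begin{theorem}\label{T:main}
$\RCA + \BS + \COH + \FS + \TS + \RRT + \ART$ does not prove $\RCOLOR_2$, even for forests. In particular, it does not prove $\RWKL$.
\end{theorem}

Here $\BS$ is the bounding scheme for $\Sigma^0_2$ formulas. Rather than adding solutions one at a time while protecting a difficult instance, we begin with a nonstandard model of true second-order arithmetic and add only the difficult instance, in the form of a generic word. Solutions to the other principles are then read off from this word and sets of the ground model. A partition theorem ensures that, along the word, every coloring depends on only boundedly many features of a tuple. The bound is nonstandard, but that is enough to produce free sets.

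The use of nonstandard models to separate Ramsey-type principles is due to Chong, Slaman, and Yang~\cite{CSY}. Closer in spirit to our argument is the theorem of Dorais, Hirst, and Shafer~\cite{DHS} that diagonally non-recursive functions with a nonstandard constant bound need not yield $\WKL$. Our way of defeating a solution to $\RCOLOR_2$, by joining two components with a path of suitable parity, is that of~\cite{BPS}. We emphasize that our model does not satisfy $\Sigma^0_2$ induction. Unlike the results of Wang, Patey, and Liu and Patey, Theorem~\ref{T:main} is not a separation by $\omega$-models.

Throughout, $\omega$ is the set of standard natural numbers. A \emph{word} is a finite sequence of integers, called its \emph{letters}, and the \emph{level} of a letter $a$ is its absolute value $|a|$. We let $W$ be the set of all words and $W_r$ the set of words all of whose letters have level at most $r$. Both contain the empty word $\varnothing$. Concatenation is denoted by juxtaposition, so that $w0^mk$ is the word $w$ followed by $m$ zeros and then the letter $k$. We write $\lh(w)$ for the length of $w$, number its positions starting from $0$, and write $v \preceq w$ if $v$ is an initial segment of $w$.

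\section{A partition theorem for words with levels}

One can think of a word as the log of a construction, in which a letter of level $i$ interrupts whatever is taking place at lower levels and its sign records a decision made at that moment. We want to thin out the tree of all words so that a given coloring becomes simple, while keeping every decision available at every node. We therefore allow extra letters to be inserted after a given letter, provided they do not exceed it in level.

\begin{definition}
An \emph{embedding of rank $r$} is a map $\pi \colon W_r \to W$ such that for every $w \in W_r$ and every letter $a$ with $|a| \leq r$,
\[
\pi(wa) = \pi(w)as \quad \text{for some } s \in W_{|a|}.
\]
The word $\pi(\varnothing)$, which may be arbitrary, is the \emph{stem} of $\pi$.
\end{definition}

\begin{definition}
A letter in a word $d$ is a \emph{record} if its level is greater than that of every earlier letter of $d$. We write $\rec(d)$ for the subsequence of records of $d$.
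\end{definition}

In particular, the first letter of a nonempty word is a record. The levels in $\rec(d)$ strictly increase, so $\rec$ takes exactly $2 \cdot 3^r$ values on $W_r$.

\begin{lemma}\label{L:embeddings}
Let $\pi$ be an embedding of rank $r$, and let $v,w,d \in W_r$.
\begin{enumerate}
\item We have $\pi(wd) = \pi(w)d'$, where $\lh(d') \geq \lh(d)$ and $\rec(d') = \rec(d)$. In particular, if $d \in W_i$ then $d' \in W_i$.
\item We have $\pi(v) \preceq \pi(w)$ if and only if $v \preceq w$.
\item If $\theta$ is an embedding with range contained in $W_r$, then $\pi \circ \theta$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $d'$ is obtained by inserting, after each letter $a$ of $d$, letters of level at most $|a|$. Such letters are not records and do not affect which other letters are. This proves~(1), and~(3) follows. If $v$ and $w$ are incomparable, they extend $ua$ and $ub$ for some word $u$ and letters $a \neq b$. Then $\pi(v)$ and $\pi(w)$ extend $\pi(u)a$ and $\pi(u)b$, and so are incomparable. Together with~(1), this gives~(2).
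\end{proof}

By~(1), no embedding can simplify a coloring that looks only at records. The theorem of this section says that there is essentially no other obstruction.

\begin{definition}
Let $n \geq 1$. An \emph{$n$-chain} is a tuple of words $(w_0,\dots,w_n)$ with $w_0 \preceq \dots \preceq w_n$. Writing $w_j = w_{j-1}d_j$, its \emph{type} is
\[
(w_0,\rec(d_1),\dots,\rec(d_n)).
\]
A coloring $c$ of $n$-chains is \emph{locally finite} if, for each $w_0$, it takes finitely many values on the chains that begin with $w_0$. An embedding $\pi$ is \emph{canonical} for $c$ if $c(\pi(w_0),\dots,\pi(w_n))$ depends only on the type of $(w_0,\dots,w_n)$.
\end{definition}

\begin{theorem}\label{T:partition}
For all $r \geq 0$ and $n \geq 1$, and every locally finite coloring $c$ of the $n$-chains in $W_r$, there is an embedding $\theta \colon W_r \to W_r$ that is canonical for $c$.
\end{theorem}

This is a relative of the Carlson--Simpson lemma~\cite{CS}. We prove it using a descending sequence of idempotent ultrafilters, a method found in Furstenberg and Katznelson~\cite{FK}, Gowers~\cite{Gowers}, and Farah, Hindman, and McLeod~\cite{FHM}.

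For an ultrafilter $U$ on $W_r$ and a function $\varphi$ on $W_r$ with finite range, let $\lim_{s \to U} \varphi(s)$ be the value that $\varphi$ takes on a set in $U$. The product of two ultrafilters is defined by
\begin{equation}\label{E:product}
\lim_{s \to UV} \varphi(s) = \lim_{s \to U} \lim_{t \to V} \varphi(st).
\end{equation}
We identify words with principal ultrafilters, and use the following standard facts from~\cite[Chapters 1, 2, and 4]{HS}. For each $i \leq r$, the ultrafilters containing $W_i$ form a compact right topological semigroup $S_i$. If $S$ is any compact right topological semigroup and $f \in S$ is idempotent, then there is a minimal idempotent $e \in S$ with $ef = fe = e$. Finally, if $e \in S$ is a minimal idempotent, then $eSe$ is a group with identity $e$.

\begin{proof}[Proof of Theorem~\ref{T:partition}]
Choose minimal idempotents $e_i \in S_i$ for $i \leq r$ so that $e_ie_{i-1} = e_i$ when $i \geq 1$. Then $e_ie_j = e_i$ whenever $j \leq i$. For a letter $a$ of level $i$, let $t_a$ be the inverse of $e_iae_i$ in the group $e_iS_ie_i$, and let $U_a = at_a$. Since $t_a = e_it_a = t_ae_i$, we have
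\[
aW_i \in U_a, \qquad U_ae_i = U_a, \qquad e_iU_a = e_iae_it_a = e_i.
\]
Consequently, if $b$ is a letter of level $j \leq i$, then
\[
U_aU_b = U_ae_ie_jU_b = U_ae_ie_j = U_a.
\]
For a word $d = a_1 \cdots a_m$ in $W_r$, let $U_d = U_{a_1} \cdots U_{a_m}$, with $U_\varnothing$ the principal ultrafilter at $\varnothing$. The last equation and induction on $m$ give $U_d = U_{\rec(d)}$. Thus $\cU = \{U_d : d \in W_r\}$ is finite, and it is closed under products.

Let $0 \leq j \leq n$, let $\bar\sigma = (\sigma_0,\dots,\sigma_j)$ and $\tau$ satisfy $\sigma_0 \preceq \dots \preceq \sigma_j \preceq \tau$ in $W_r$, and let $V_{j+1},\dots,V_n \in \cU$. Define $L(\bar\sigma;\tau;V_{j+1},\dots,V_n)$ to be
\[
\lim_{s_{j+1} \to V_{j+1}} \cdots \lim_{s_n \to V_n} c(\bar\sigma,\ \tau s_{j+1},\ \tau s_{j+1}s_{j+2},\ \dots,\ \tau s_{j+1} \cdots s_n),
\]
which for $j = n$ means $c(\bar\sigma)$. The limits exist because $c$ is locally finite. For $j<n$, writing $\bar V$ for $V_{j+2},\dots,V_n$, the definition and \eqref{E:product} yield
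\begin{align}
L(\bar\sigma;\tau;U_aV,\bar V) &= \lim_{s \to U_a} L(\bar\sigma;\tau s;V,\bar V), \label{E:step}\\
L(\bar\sigma;\tau;U_\varnothing,\bar V) &= L(\bar\sigma,\tau;\tau;\bar V). \label{E:stop}
\end{align}

\medskip
\noindent\emph{Construction.} Let $\theta(\varnothing) = \varnothing$. Suppose $\theta$ has been defined on all initial segments of $w$, and let $|a| \leq r$. Choose $s \in aW_{|a|}$ such that
\begin{equation}\label{E:choice}
L(\bar\sigma;\theta(w)s;V,\bar V) = L(\bar\sigma;\theta(w);U_aV,\bar V)
\end{equation}
for all $j < n$, all $\bar\sigma = (\theta(w_0),\dots,\theta(w_j))$ with $w_0 \preceq \dots \preceq w_j \preceq w$, and all $V,\bar V$ from $\cU$. There are finitely many of these equations, and by \eqref{E:step} each holds for a set of $s$ in $U_a$, so such an $s$ exists. Let $\theta(wa) = \theta(w)s$.

\medskip
\noindent\emph{Verification.} The map $\theta$ is an embedding of $W_r$ into itself. For $\bar\sigma$, $w$, $V$, and $\bar V$ as in \eqref{E:choice}, induction on $\lh(d)$ shows that
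\[
L(\bar\sigma;\theta(wd);V,\bar V) = L(\bar\sigma;\theta(w);U_dV,\bar V).
\]
Now let $(w_0,\dots,w_n)$ be a chain, with $w_j = w_{j-1}d_j$, and put $\sigma_j = \theta(w_j)$. Taking $w = w_j$, $d = d_{j+1}$, and $V = U_\varnothing$, and using \eqref{E:stop}, we get
\[
L(\sigma_0,\dots,\sigma_{j+1};\sigma_{j+1};\bar V) = L(\sigma_0,\dots,\sigma_j;\sigma_j;U_{d_{j+1}},\bar V).
\]
Applying this for $j = n-1,\dots,0$ in turn gives
\[
c(\sigma_0,\dots,\sigma_n) = L(\sigma_0;\sigma_0;U_{d_1},\dots,U_{d_n}).
\]
The right side is determined by $w_0$ and the words $\rec(d_j)$, as required.
\end{proof}

\section{A generic word over a nonstandard model}

For the rest of the article, fix a countable structure $\MM = (M,\cS)$ that satisfies every true sentence of second-order arithmetic and in which $M$ is nonstandard. Theorem~\ref{T:partition} is such a sentence, so it holds in $\MM$, for nonstandard as well as standard $r$ and $n$. From now on, words, finite sets, and the sets $W$ and $W_r$ are understood in the sense of $\MM$, and a subset of $M$ is \emph{infinite} if it is unbounded.

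\begin{definition}
A \emph{condition} is an embedding $\pi \in \cS$ whose rank is nonstandard. A condition $\pi'$ \emph{extends} $\pi$ if $\pi' = \pi \circ \theta$ for some embedding $\theta \in \cS$ whose range is contained in the domain of $\pi$.
\end{definition}

By Lemma~\ref{L:embeddings}, extension is a preorder, and it does not increase rank. If $\pi$ has rank $r$, $w \in W_r$, and $k \leq r$ is nonstandard, we let $\pi[w,k]$ be the extension of $\pi$ of rank $k$ given by $s \mapsto \pi(ws)$.

Fix a filter $\cG$ of conditions that meets each of the countably many dense sets definable with parameters in $\MM$ expanded by a predicate for $\omega$. All sets of conditions considered below are definable in this way. As usual, $\cG$ also meets every such set that is dense below a member of $\cG$. The stems of the conditions in $\cG$ are pairwise comparable, and their lengths are unbounded in $M$, since the stem of $\pi[0^b,r]$ has length at least $b$. Their union is therefore a sequence $\alpha$ of letters indexed by $M$, and $\alpha \res t$ is a word for each $t \in M$. For $\pi \in \cG$, let
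\[
B_\pi = \{w : \pi(w) \text{ is an initial segment of } \alpha\}.
\]
By Lemma~\ref{L:embeddings}(2), this set is closed under initial segments and linearly ordered by $\preceq$.

\begin{lemma}\label{L:branch}
Let $\pi \in \cG$, $b,m \in M$, and $k \in \omega$. Then there is a word $w$ with $\lh(w) \geq b$ and $w0^mk \in B_\pi$. In particular, $\alpha$ is the union of the words $\pi(w)$ for $w \in B_\pi$.
\end{lemma}

\begin{proof}
Let $\pi' = \pi \circ \theta$ be any extension of $\pi$, say of rank $r'$. By Lemma~\ref{L:embeddings}(1), the word $\theta(0^{b+m}k)$ extends $\theta(\varnothing)0^{m'}k$ for some $m' \geq b+m$. Hence the stem of $\pi'[0^{b+m}k,r']$ extends $\pi(w0^mk)$ for some $w$ of length at least $b$. So the conditions with a stem of this kind are dense below $\pi$.
\end{proof}

Identify $\alpha$ with its graph, let $\cX$ be the collection of subsets of $M$ that are $\Delta^0_1$-definable with parameters in $(M,\cS \cup \{\alpha\})$, and let
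\[
\NN = (M,\cX).
\]
This is the model that will witness Theorem~\ref{T:main}.

To describe its sets, call a family $E = \langle E^\sigma : \sigma \in W \rangle$ of subsets of $M$ a \emph{name} if it is coded in $\cS$ and $E^\sigma \subseteq E^\tau$ whenever $\sigma \preceq \tau$. Let $E^\alpha = \bigcup_{t \in M} E^{\alpha \res t}$. Every set that is $\Sigma^0_1$-definable in $(M,\cS \cup \{\alpha\})$ has this form. Indeed, suppose it is defined by $(\exists y)\varphi(x,y,\alpha)$ with $\varphi$ bounded. Put $x$ into $E^\sigma$ if there is a $y$ such that $\varphi(x,y,\gamma)$ holds for all infinite sequences $\gamma \in \cS$ extending $\sigma$. This works because, for fixed $x$ and $y$, the truth of $\varphi$ depends on only a bounded initial segment of its last argument.

Similarly, a \emph{functional} is a family $\langle \Phi^\sigma : \sigma \in W \rangle$ of partial functions, coded in $\cS$, such that $\Phi^\sigma \subseteq \Phi^\tau$ whenever $\sigma \preceq \tau$. Every function $g \in \cX$ is $\Phi^\alpha$ for some functional $\Phi$. To see this, take a name $E$ for the graph of $g$. Given $\sigma$ and $x$, take the shortest $\tau \preceq \sigma$, if there is one, such that $E^\tau$ contains a pair $\langle x,y \rangle$, and let $\Phi^\sigma(x)$ be the least such $y$. If the values of $g$ obey a bound given in $\MM$, we may assume that those of each $\Phi^\sigma$ do too, by discarding the values that do not.

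\begin{proposition}\label{P:RCA}
$\NN \models \RCA$.
\end{proposition}

\begin{proof}
Closing a structure that satisfies the basic axioms and $\Sigma^0_1$ induction under $\Delta^0_1$ definability gives a model of $\RCA$ (see~\cite[Lemma IX.1.8]{Simpson} and its proof). So it is enough to verify $\Sigma^0_1$ induction in $(M,\cS \cup \{\alpha\})$. For this it suffices to show that $E^\alpha \cap [0,b]$ is coded in $M$ for every name $E$ and every $b \in M$.

Given a condition $\pi$ of rank $r$, choose within $\MM$ a word $w \in W_r$ that maximizes the size of $E^{\pi(w)} \cap [0,b]$. Then the set $E^\sigma \cap [0,b]$ is the same for all $\sigma$ in the range of $\pi[w,r]$. Hence some condition in $\cG$ has this last property, and by Lemma~\ref{L:branch} the common value is $E^\alpha \cap [0,b]$.
\end{proof}

For $\pi \in \cG$, $m \in M$, and $k \in \omega$, define
\[
H(\pi,m,k) = \{\lh(\pi(w)) : w \neq \varnothing \text{ and } w0^mk \in B_\pi\}.
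\]
The set $B_\pi$ belongs to $\cX$ by $\Delta^0_1$ comprehension. So does $H(\pi,m,k)$, since $\lh(w) \leq \lh(\pi(w))$ bounds the search for $w$. By Lemma~\ref{L:branch}, $H(\pi,m,k)$ is infinite. All of our solutions will come from sets of this form, with $\pi$ supplied by the following proposition.

\begin{proposition}\label{P:canonical}
Let $n \geq 1$ be in $M$, and let $c \in \cS$ be a coloring of the $n$-chains in $W$ that is locally finite in the sense of $\MM$. Then every condition in $\cG$ has an extension in $\cG$ that is canonical for $c$.
\end{proposition}

\begin{proof}
Given a condition $\pi$, apply Theorem~\ref{T:partition} in $\MM$ to the locally finite coloring $(w_0,\dots,w_n) \mapsto c(\pi(w_0),\dots,\pi(w_n))$. If $\theta$ is the resulting embedding, then $\pi \circ \theta$ is an extension of $\pi$ that is canonical for $c$. Thus the canonical conditions are dense.
\end{proof}

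\section{Ramsey-type graph coloring}

We now turn $\alpha$ into a forest. Each position of a word is attached to the next position of higher level, and the sign of the letter there can change the parity of some of these attachments but not of others.

\begin{definition}
For a word $\sigma$, let $G_\sigma$ be the graph with vertices $2x$ and $2x+1$ for each $x < \lh(\sigma)$, and with the following edges. The vertex $2x$ is joined to $2x+1$. If there is a position $t > x$ with $|\sigma(t)| > |\sigma(x)|$, take the least one, and join $2x+1$ to
\[
\begin{cases}
2t+1 & \text{if } \sigma(t) = -(|\sigma(x)|+1),\\
2t & \text{otherwise}.
\end{cases}
\]
\end{definition}

Each vertex has at most one larger neighbor. The least vertex of a cycle would have two, so $G_\sigma$ is a forest. If $\sigma \preceq \tau$ then $G_\sigma$ is an induced subgraph of $G_\tau$. Hence $G_\alpha = \bigcup_t G_{\alpha \res t}$ is a forest with vertex set $M$ that belongs to $\cX$, and all of its finite subgraphs are $2$-colorable.

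\begin{lemma}\label{L:parity}
Let $\sigma$ be a word of length $q$, and let $x < p < y < q$. Suppose that $\sigma(p) = r+1$, that the letters of $\sigma$ at positions in $[x,p) \cup [y,q)$ have level at most $r$, and that those at positions in $[p,y)$ have level at most $r+1$. Let $u \in \{2x,2x+1\}$ and $v \in \{2y,2y+1\}$. Then for one of the two letters $a = \pm(r+2)$, the vertices $u$ and $v$ are at odd distance in $G_{\sigma a}$.
\end{lemma}

\begin{proof}
Start at $u$ and repeatedly pass to the larger neighbor. This walk cannot skip over position $p$, so it reaches $2p+1$, after a number $m$ of steps that does not depend on the sign of $a$. The next position of level greater than $r+1$ is $q$. So the next step leads to $2q$ if $a>0$, and to $2q+1$ if $a<0$.

The corresponding walk from $v$ remains at positions in $[y,q)$ until it steps to position $q$. It does so from a position of level at most $r$, and therefore arrives at $2q$ whatever the sign of $a$. The number $m'$ of steps again does not depend on this sign. Thus $u$ and $v$ are connected by a walk of length $m+m'+1$ if $a>0$, and by one of length $m+m'+2$ if $a<0$. In a forest, the length of a walk has the same parity as the distance between its ends.
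\end{proof}

\begin{theorem}\label{T:failure}
Every infinite set in $\cX$ contains two vertices at odd distance in $G_\alpha$. Hence $\NN \not\models \RCOLOR_2$.
\end{theorem}

\begin{proof}
Fix a name $E$ and a condition $\pi$, and write the rank of $\pi$ as $r+2$. Note that $r$ is nonstandard. We find an extension of $\pi$ whose membership in $\cG$ guarantees that $E^\alpha$ is bounded or contains two vertices at odd distance.

\medskip
\noindent\emph{Case 1.} Suppose there is a $w \in W_{r+2}$ such that, for all $s \in W_r$, every element of $E^{\pi(ws)}$ is less than $2\lh(\pi(w))$. If $\pi[w,r] \in \cG$, then $E^\alpha$ is bounded by Lemma~\ref{L:branch}.

\medskip
\noindent\emph{Case 2.} Otherwise, for every $w \in W_{r+2}$ there are $s \in W_r$ and $u \in E^{\pi(ws)}$ with $u \geq 2\lh(\pi(w))$. By appending zeros to $s$, we can arrange in addition that $u < 2\lh(\pi(ws))$.

Apply this first to the empty word, to obtain $s \in W_r$ and $u \in E^{\pi(s)}$. Let $w$ be $s$ followed by the letter $r+1$, and apply it again to obtain $s' \in W_r$ and $v \in E^{\pi(ws')}$. Put $\sigma = \pi(ws')$, $p = \lh(\pi(s))$, $x = \lfloor u/2 \rfloor$, and $y = \lfloor v/2 \rfloor$, so that
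\[
\lh(\pi(\varnothing)) \leq x < p < \lh(\pi(w)) \leq y < \lh(\sigma).
\]
The definition of an embedding and Lemma~\ref{L:embeddings}(1) show that the hypotheses of Lemma~\ref{L:parity} hold. Let $a$ be the letter that it provides. The stem of $\pi[ws'a,r]$ extends $\sigma a$. So if this condition is in $\cG$, then $u$ and $v$ belong to $E^\alpha$ and are at odd distance in $G_\alpha$.

\medskip
The first assertion follows by genericity. The second follows because the ends of a path of odd length receive different colors in every proper $2$-coloring of that path.
\end{proof}

\section{Free sets, thin sets, and rainbows}

Sliding one member of a chain along a run of zeros does not change the type of the chain. So if a canonical coloring says that this member belongs to the set assigned to the others, it says the same of many different numbers. This is the idea behind the next proof.

\begin{theorem}\label{T:free}
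$\NN \models \FS$.
\end{theorem}

\begin{proof}
Let $n,k \geq 1$ be in $M$, and let $F = \Phi^\alpha$ be an instance of $\FS^n_k$, where every value of every $\Phi^\sigma$ is a set of size at most $k$. We color the $(n+2)$-chains $(\sigma_0,\sigma_1,\dots,\sigma_{n+1},\tau)$ as follows. Put $x_i = \lh(\sigma_i)$. If $x_1 < \dots < x_{n+1}$, the color is the set of all $j \in [1,n+1]$ such that
\[
\Phi^\tau(\{x_1,\dots,x_{n+1}\} \setminus \{x_j\}) \text{ is defined and contains } x_j.
\]
Otherwise, the color is the empty set. This coloring is in $\cS$ and has finite range, so by Proposition~\ref{P:canonical} some $\pi \in \cG$ is canonical for it. We claim that $H = H(\pi,k+1,1)$ is free for $F$.

If not, there are $x_1 < \dots < x_{n+1}$ in $H$ and an index $j$ such that $x_j \in F(\tuple{x})$, where $\tuple{x} = \{x_1,\dots,x_{n+1}\} \setminus \{x_j\}$. Write $x_i = \lh(\pi(w_i))$, with $w_i \neq \varnothing$ and $w_i0^{k+1}1 \in B_\pi$. Let $w_0 = \varnothing$. Choose $w_{n+2} \in B_\pi$ extending $w_{n+1}0^{k+1}$ and long enough that $\Phi^{\pi(w_{n+2})}(\tuple{x})$ is defined. Two distinct occurrences of $0^{k+1}1$ in a word cannot overlap, so in every case
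\[
w_j0^{k+1} \preceq w_{j+1}.
\]

For $t \leq k$, consider the chain obtained from $(w_0,\dots,w_{n+2})$ by replacing $w_j$ with $w_j0^t$. This appends $t$ zeros to the nonempty word between $w_{j-1}$ and $w_j$. It also deletes $t$ initial zeros from the word between $w_j$ and $w_{j+1}$, which afterwards still begins with $0$. Neither change affects the records, so all $k+1$ chains have the same type, and their images under $\pi$ have the same color.

For $t=0$ this color contains $j$. Hence it does for every $t \leq k$, which means that
\[
\lh(\pi(w_j0^t)) \in \Phi^{\pi(w_{n+2})}(\tuple{x}) = F(\tuple{x}) \quad \text{for all } t \leq k.
\]
These $k+1$ numbers are distinct, contradicting the bound on the size of $F(\tuple{x})$.
\end{proof}

That free sets yield thin sets and rainbows is known from~\cite{CGHJ} and~\cite{Wang}. We include the short arguments, since we need them uniformly in $n$ and $k$.

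\begin{corollary}\label{C:thin}
$\NN \models \TS + \RRT$.
\end{corollary}

\begin{proof}
Work in $\NN$, and let $f \colon [\N]^n \to \N$. If $H$ is an infinite free set for $\tuple{x} \mapsto \{f(\tuple{x})\}$ and $a \in H$, then $f$ omits the value $a$ on $[H \setminus \{a\}]^n$.

Now suppose $f$ takes each value at most $k$ times. Let $F(\tuple{x})$ be the union of all $\tuple{y}$ that have a smaller code than $\tuple{x}$ and satisfy $f(\tuple{y}) = f(\tuple{x})$. This set has size at most $nk$, so there is an infinite set $H$ that is free for $F$. If $\tuple{x},\tuple{y} \in [H]^n$ had the same color, with $\tuple{y}$ of smaller code, then we would have $\tuple{y} \subseteq F(\tuple{x}) \cap H \subseteq \tuple{x}$, which is impossible.
\end{proof}

\begin{proposition}\label{P:achromatic}
$\NN \models \ART$.
\end{proposition}

\begin{proof}
Fix a condition in $\cG$, of rank $r$ say. Given $n \geq 1$, let $\ell = (2 \cdot 3^r)^{n+1}$. Suppose $f = \Phi^\alpha$ maps $[M]^n$ to $k$, where all values of each $\Phi^\sigma$ are less than $k$. Give the $(n+1)$-chain $(\sigma_0,\sigma_1,\dots,\sigma_n,\tau)$ the color $\Phi^\tau(\{\lh(\sigma_1),\dots,\lh(\sigma_n)\})$ if this is defined, and the color $k$ otherwise. By Proposition~\ref{P:canonical}, some $\pi \in \cG$ of rank at most $r$ is canonical for this coloring.

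Every value of $f$ on $[H(\pi,0,0)]^n$ is the color of the image under $\pi$ of a chain beginning with $\varnothing$. Such chains have at most $\ell$ types, so these values all lie in a set of size at most $\ell$ that is coded in $M$.
\end{proof}

\section{Cohesiveness and bounding}

It remains to verify $\COH$ and $\BS$. Both follow from a single statement. The new point is that a total function in $\cX$ can be made to converge using only letters of some fixed standard level, and such letters never cease to be available.

\begin{proposition}\label{P:cohesive}
Let $g \colon M^2 \to M$ belong to $\cX$ and satisfy $g(i,x) \leq i$ for all $i$ and $x$. Then there is an infinite $C \in \cX$ such that, for each $i$, the value of $g(i,x)$ is the same for all sufficiently large $x \in C$.
\end{proposition}

\begin{proof}
Write $g = \Phi^\alpha$, where $\Phi^\sigma(i,x) \leq i$ whenever it is defined. Say that a word $\sigma$ \emph{decides} $b$ if $\Phi^\sigma(i,x)$ is defined for all $i,x \leq b$. By $\Sigma^0_1$ bounding in $\NN$, every $b$ is decided by an initial segment of $\alpha$. Call a condition $\pi$ \emph{blocked} if some $b$ is decided by no word in its range. By Lemma~\ref{L:branch}, no condition in $\cG$ is blocked. For $k \in \omega$, call $\pi$ \emph{$k$-prompt} if $\pi(wk)$ decides $\lh(\pi(w))$ for every $w$ in its domain. An extension $\pi \circ \theta$ of a $k$-prompt condition is $k$-prompt, because $\theta(wk)$ extends $\theta(w)k$.

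We claim that every condition $\pi$ has an extension that is either blocked or $k$-prompt for some $k \in \omega$. Let $r$ be the rank of $\pi$, and for $k \leq r$ consider the statement
\begin{equation}\label{E:decide}
(\forall w \in W_r)(\forall b)(\exists s \in W_k)\ \pi(ws) \text{ decides } b.
\end{equation}
If this fails for all standard $k$, then by overspill in $\MM$ it fails for some nonstandard $k \leq r$. For $w$ witnessing the failure, $\pi[w,k]$ is blocked. Suppose instead that \eqref{E:decide} holds for some standard $k$. Define $\theta \colon W_r \to W_r$ by recursion in $\MM$. Let $\theta(\varnothing) = \varnothing$, let $\theta(wa) = \theta(w)a$ for $a \neq k$, and let $\theta(wk) = \theta(w)ks$, where $s \in W_k$ is least such that $\pi(\theta(w)ks)$ decides $\lh(\pi(\theta(w)))$. Then $\theta$ is an embedding and $\pi \circ \theta$ is $k$-prompt. This proves the claim.

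Now give the $2$-chain $(\sigma_0,\sigma_1,\tau)$ the color
\[
\langle \Phi^\tau(i,\lh(\sigma_1)) : i \leq \lh(\sigma_0) \rangle
\]
if $\tau$ decides $\lh(\sigma_1)$, and a fixed additional color otherwise. This coloring is locally finite. By the claim and Proposition~\ref{P:canonical}, there are $k \in \omega$ and $\pi \in \cG$ such that $\pi$ is both $k$-prompt and canonical for it. Let $C = H(\pi,0,k)$.

Fix $i$, and take $w_0 \in B_\pi$ with $\lh(\pi(w_0)) \geq i$. Every sufficiently large $x \in C$ has the form $\lh(\pi(w_0d))$ with $w_0dk \in B_\pi$. By promptness, $g(i,x)$ is the entry with index $i$ in the color of
\[
(\pi(w_0),\ \pi(w_0d),\ \pi(w_0dk)),
\]
so it depends only on $\rec(d)$. The set of levels of letters occurring in words $d$ with $w_0d \in B_\pi$ is a nonempty bounded $\Sigma^0_1$ set, and so has a largest element by Proposition~\ref{P:RCA}. Once $d$ contains a letter of that level, $\rec(d)$ no longer changes as $d$ grows. Hence $g(i,x)$ is eventually constant on $C$.
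\end{proof}

\begin{corollary}\label{C:cohesive}
$\NN \models \COH + \BS$.
\end{corollary}

\begin{proof}
For $\COH$, let $g(0,x) = 0$ and let $g(i+1,\cdot)$ be the characteristic function of $R_i$. By Hirst~\cite{Hirst}, $\BS$ is equivalent over $\RCA$ to the statement that, for every $k$, every $f \colon \N \to k$ is constant on an infinite set. For this, apply the proposition to $g(i,x) = \min\{i,f(x)\}$ and take $i = k$.
\end{proof}

All of the pieces are now in place.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The structure $\NN$ satisfies $\RCA$ by Proposition~\ref{P:RCA}. It satisfies $\FS$, $\TS$, $\RRT$, and $\ART$ by Theorem~\ref{T:free}, Corollary~\ref{C:thin}, and Proposition~\ref{P:achromatic}, and it satisfies $\COH$ and $\BS$ by Corollary~\ref{C:cohesive}. By Theorem~\ref{T:failure}, the forest $G_\alpha$ is an instance of $\RCOLOR_2$ with no solution in $\NN$. Since $\RWKL$ implies $\RCOLOR_2$ over $\RCA$~\cite{BPS}, it fails in $\NN$ as well.
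\end{proof}

Since $M$ is a model of true arithmetic, the theorem remains valid if every true first-order sentence is added to the theory.

\section{Questions}

The levels that occur infinitely often in $\alpha$ are exactly the standard ones. Indeed, each standard level does so by Lemma~\ref{L:branch}, while for nonstandard $k$ the conditions of rank less than $k$ are dense. So $\omega$ is $\Pi^0_2$-definable in $\NN$, and $\Sigma^0_2$ induction fails there. Our method therefore does not address the following question.

\begin{question}
Does every $\omega$-model of $\RCA + \FS$ satisfy $\RWKL$?
\end{question}

The number $\ell$ in the proof of Proposition~\ref{P:achromatic} is nonstandard, which leaves open the case of a fixed number of colors.

\begin{question}
Does $\RCA$ prove $\RWKL$ from the statement that every coloring $f \colon [\N]^2 \to 3$ omits a color on the pairs from some infinite set?
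\end{question}

\end{document}
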